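\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\nobreak\hfill$\square$\bigskip}

\renewcommand{\le}{\leqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\calF}{\mathcal{F}_{\F,k}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cl}[1]{[\![#1]\!]}

\title{On Alperin's conjecture and counting diagonal $p$-permutation bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

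\begin{abstract}
Fix algebraically closed fields $k$ and $\F$, of characteristics $p>0$ and $0$. Boltje, Bouc and Y\i lmaz lifted the Kn\"orr--Robinson alternating sum of a block over $k$ to the Grothendieck group of diagonal $p$-permutation functors over $\F$, and proved that the lift is a multiple of a single simple functor. Hence their functorial form of Alperin's weight conjecture is equivalent to the numerical one, and is true stably. We give a short proof of this theorem. It consists of one count of indecomposable bimodules, and needs neither the classification of the simple functors nor a formula for their multiplicities.
\end{abstract}

{\flushleft{\bf MSC2020:}} 20C20, 20J15, 19A22.
{\flushleft{\bf Keywords:}} Alperin's weight conjecture, block, $p$-permutation bimodule, diagonal $p$-permutation functor.

\section{Introduction}

Throughout, $k$ and $\F$ are algebraically closed fields, of characteristics $p>0$ and $0$ respectively. As in \cite{BBY}, a {\em group-block pair} $(G,b)$ consists of a finite group $G$ and a primitive central idempotent $b$ of $kG$.

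Alperin's weight conjecture (\cite{Alperin}) expresses the number of simple $kGb$-modules in local terms. Kn\"orr and Robinson (\cite{KR}) recast it as a prediction for an alternating sum, indexed by chains of $p$-subgroups, of numbers of simple modules of the chain stabilizers. A finer invariant of $(G,b)$ than its number of simple modules is the {\em diagonal $p$-permutation functor} $\F T^\Delta_{G,b}$ of Bouc and Y\i lmaz (\cite{BY20}, \cite{BY22}, \cite{BY24}). Boltje, Bouc and Y\i lmaz formed the corresponding alternating sum $\Sigma_{G,b}$ of functors, and showed that only one simple functor can survive in it (\cite[Theorem~3.5]{BBY}). The functorial conjecture they proposed is therefore equivalent to Alperin's. Huang and Y\i lmaz (\cite{HY}) have since given a functorial form of the Galois refinement of the weight conjecture.

The proof in \cite{BBY} treats one simple functor at a time. It starts from the parametrization of the simple functors by triples $(L,u,V)$, and from the formula \cite[Theorem~8.22]{BY22} for their multiplicities in terms of local pointed groups. The alternating sums of multiplicities are encoded in a virtual character of $\mathrm{Aut}(L,u)$. Each value of this character is then rewritten as a signed count of quintuples, which cancel in pairs.

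In this note we prove the same theorem (Theorem~\ref{main}) without computing multiplicities. The form $\dim_\F\Hom$ on the Grothendieck group is positive definite, and $\Sigma_{G,b}$ is a combination of functors $\F T^\Delta_{H,c}$. So it is enough to pair $\Sigma_{G,b}$ with these functors. By Yoneda's lemma, such a pairing is a signed count of indecomposable bimodules. When the bimodules are sorted by vertex, all but the projective ones cancel.

Two published results are used, and both are stated in Section~\ref{review}. One is the semisimplicity of the functor category, which is already part of the setting in which \cite{BBY} states the theorem. The other is Brou\'e's description of the indecomposable $p$-permutation modules. The pairing of chains which produces the cancellation is not new: it goes back to the proof of \cite[Lemma~4.1]{KR}, and it is also the last step in \cite{BBY}. Showing that an element is zero by computing its norm is a standard device of character theory. Our contribution is to combine the two, so that the pairing can be applied directly to vertices.

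\begin{notation}
All groups are finite, and all modules over $k$-algebras are finite-dimensional. For a $G$-set $X$, we write $G_x$ for the stabilizer of $x\in X$ and $[G\backslash X]$ for a transversal of the orbits. The number of isomorphism classes of simple modules of a $k$-algebra $A$ is $l(A)$. Idempotents are allowed to be zero. A $(kG,kH)$-bimodule is also a $k[G\times H]$-module, via $(g,h)m=gmh^{-1}$.
\end{notation}

\section{Review of block functors and $p$-permutation modules}\label{review}

\begin{nothing}\label{yoneda}
A subgroup of $G\times H$ is {\em twisted diagonal} if both projections are injective on it. Let $\F T^\Delta(G,H)$ be the $\F$-vector space whose basis is the finite set of isomorphism classes of indecomposable $p$-permutation $(kG,kH)$-bimodules with twisted diagonal vertices. These spaces are the morphism spaces, from $H$ to $G$, of a category whose objects are the finite groups and whose composition is the tensor product of bimodules. The $\F$-linear functors from this category to $\F$-vector spaces are the {\em diagonal $p$-permutation functors} (\cite{BY20}). They form an abelian category $\calF$.

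A central idempotent $b$ of $kG$ gives an idempotent endomorphism $kGb$ of $G$, and hence a direct summand $\F T^\Delta_{G,b}=\F T^\Delta(-,G)\circ kGb$ of a representable functor. If $c$ is a central idempotent of $kH$, Yoneda's lemma gives
\begin{equation}\label{hom}
\Hom(\F T^\Delta_{G,b},\F T^\Delta_{H,c})\cong kGb\circ\F T^\Delta(G,H)\circ kHc\,.
\end{equation}
For an indecomposable bimodule $M$, the summand $bMc$ is $M$ or $0$. So the dimension of the space (\ref{hom}) is the number of basis elements $M$ of $\F T^\Delta(G,H)$ with $bMc=M$.
\end{nothing}

\begin{nothing}\label{form}
By \cite[Corollary~6.15]{BY22}, {\em the category $\calF$ is semisimple}. The functors $\F T^\Delta_{G,b}$ have finite-dimensional endomorphism algebras by (\ref{hom}), so they have finite length, and every simple functor is a summand of one of them. Let $K_0(\calF)$ be the Grothendieck group of functors of finite length, and let $\cl{G,b}$ be the class of $\F T^\Delta_{G,b}$ in it. (In \cite{BBY} this group is written $K_0(\mathcal{FB}\ell_{\F,k})$, after an equivalent category.) The rule
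$$\langle [X],[Y]\rangle=\dim_\F\Hom(X,Y)$$
defines a bilinear form on $K_0(\calF)$. By Schur's lemma the classes of simple functors are an orthogonal basis, and each has positive norm. Thus {\em the form is positive definite}.

The functor $\F T^\Delta(-,\un)$ has endomorphism algebra $\F$, so it is simple. By Yoneda's lemma it is the only simple functor which is nonzero at the trivial group~$\un$. This is the functor called $S_{\un,1,\F}$ in \cite{BY22} and \cite{BBY}. The basis of $\F T^\Delta(\un,H)$ consists of the indecomposable projective right $kH$-modules, so (\ref{hom}) gives
\begin{equation}\label{trivial}
[S_{\un,1,\F}]=\cl{\un,1}\qquad\text{and}\qquad\big\langle[S_{\un,1,\F}],\cl{H,c}\big\rangle=l(kHc)\,.
\end{equation}

The functors which vanish at $\un$ are called {\em stable} (\cite{BY24}), and they form a category $\overline{\calF}$. The largest stable quotient of a functor is obtained by discarding its summands isomorphic to $S_{\un,1,\F}$. This induces a homomorphism $x\mapsto\overline{x}$ from $K_0(\calF)$ to $K_0(\overline{\calF})$.
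\end{nothing}

\begin{nothing}\label{broue}
Let $Q$ be a $p$-subgroup of a group $\Gamma$. The Brauer map $\Br_Q\colon k\Gamma\to kC_\Gamma(Q)$ deletes the terms supported outside $C_\Gamma(Q)$. It sends a central idempotent $e$ of $k\Gamma$ to a central idempotent of $kN_\Gamma(Q)$. The Brauer quotient of a $k\Gamma$-module $M$ is $M(Q)=M^Q/\sum_{R<Q}\mathrm{Tr}_R^Q(M^R)$.

Brou\'e's theorem (\cite[Theorem~3.2]{Broue}) states that {\em $M\mapsto M(Q)$ is a bijection, on isomorphism classes, from the indecomposable $p$-permutation $k\Gamma$-modules with vertex $Q$ to the indecomposable projective $k[N_\Gamma(Q)/Q]$-modules}.

The element $e-\Br_Q(e)$ is a sum of relative traces from proper subgroups of $Q$, so $e$ acts on $M(Q)$ as $\Br_Q(e)$ does. Also, $Q$ acts trivially on every simple $kN_\Gamma(Q)$-module. Hence the number of indecomposable $p$-permutation $k\Gamma e$-modules with vertex $Q$, up to isomorphism, is
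\begin{equation}\label{count}
l\big(kN_\Gamma(Q)\Br_Q(e)\big)\,.
\end{equation}
\end{nothing}

\section{Alperin's weight conjecture and the alternating sum of block functors}

Let $(G,b)$ be a group-block pair, of defect $d(b)$. The group $G$ acts by conjugation on the set $\calS_p(G)$ of chains $\sigma=(\un=P_0<P_1<\cdots<P_n)$ of $p$-subgroups. For such a chain put $|\sigma|=n$ and $b_\sigma=\Br_{P_n}(b)$. Since $C_G(P_n)\le G_\sigma\le N_G(P_n)$, the element $b_\sigma$ is a central idempotent of $kG_\sigma$. Set
$$n_{G,b}=\sum_{\sigma\in[G\backslash\calS_p(G)]}(-1)^{|\sigma|}\,l(kG_\sigma b_\sigma)\,,\qquad
\Sigma_{G,b}=\sum_{\sigma\in[G\backslash\calS_p(G)]}(-1)^{|\sigma|}\,\cl{G_\sigma,b_\sigma}\,.$$
The numerical conjecture of \cite{KR} and the functorial conjecture of \cite{BBY} read as follows.

\begin{conjecture}
(Awc$(G,b)$)\ \ The integer $n_{G,b}$ is $1$ if $d(b)=0$, and is $0$ otherwise.
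\end{conjecture}

\begin{conjecture}
(FAwc$(G,b)$)\ \ The element $\Sigma_{G,b}$ of $K_0(\calF)$ is $[S_{\un,1,\F}]$ if $d(b)=0$, and is $0$ otherwise.
\end{conjecture}

We write AWC and FAWC for these statements taken over all group-block pairs. By \cite[Theorem~3.8]{KR}, AWC is equivalent to Alperin's blockwise weight conjecture.

\begin{theorem}\label{main}
{\rm (Boltje, Bouc, Y\i lmaz \cite[Theorem~3.5]{BBY})} Let $(G,b)$ be a group-block pair.
\begin{enumerate}
\item We have $\Sigma_{G,b}=n_{G,b}\,[S_{\un,1,\F}]$ in $K_0(\calF)$.
\item Conjectures {\rm FAwc}$(G,b)$ and {\rm Awc}$(G,b)$ are equivalent. Consequently, so are {\rm FAWC} and {\rm AWC}.
\end{enumerate}
\end{theorem}

\begin{proof}
1. It suffices to show that, for every group $H$ and every central idempotent $c$ of $kH$,
\begin{equation}\label{goal}
\big\langle\Sigma_{G,b},\cl{H,c}\big\rangle=n_{G,b}\,l(kHc)\,.
\end{equation}
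Indeed, by (\ref{trivial}) the difference $\delta=\Sigma_{G,b}-n_{G,b}[S_{\un,1,\F}]$ is then orthogonal to all the classes $\cl{H,c}$. As $\delta$ is a linear combination of such classes, $\langle\delta,\delta\rangle=0$, and so $\delta=0$ by \ref{form}.

\medskip
{\em Counting by vertices.} Let $c^\circ$ be the image of $c$ under the antiautomorphism $h\mapsto h^{-1}$ of $kH$, so that $(kG_\sigma b_\sigma,kHc)$-bimodules are modules over $k[G_\sigma\times H](b_\sigma\otimes c^\circ)$. Let $\calX$ be the set of pairs $(\sigma,Q)$, where $\sigma\in\calS_p(G)$ and $Q$ is a twisted diagonal $p$-subgroup of $G_\sigma\times H$. For $(\sigma,Q)\in\calX$, put
$$A(\sigma,Q)=kN_{G_\sigma\times H}(Q)\,\Br_Q(b_\sigma\otimes c^\circ)\,.$$
The group $G\times H$ acts on $\calX$ by conjugation, with $H$ fixing the chains, and conjugate pairs have isomorphic algebras. The orbits lying over the $G$-orbit of $\sigma$ correspond to the conjugacy classes of twisted diagonal $p$-subgroups of $G_\sigma\times H$. So (\ref{hom}) and (\ref{count}) give
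\begin{equation}\label{sum}
\big\langle\Sigma_{G,b},\cl{H,c}\big\rangle=\sum_{(\sigma,Q)\in[(G\times H)\backslash\calX]}(-1)^{|\sigma|}\,l\big(A(\sigma,Q)\big)\,.
\end{equation}
The algebra $A(\sigma,\un)\cong kG_\sigma b_\sigma\otimes_k(kHc)^{\mathrm{op}}$ has $l(kG_\sigma b_\sigma)\,l(kHc)$ simple modules, since $k$ is algebraically closed. Thus the terms with $Q=\un$ add up to the right-hand side of (\ref{goal}).

\medskip
{\em Cancelling the other terms.} Let $(\sigma,Q)\in\calX$ with $Q\neq\un$ and $\sigma=(P_0<\cdots<P_n)$. Let $P$ and $R$ be the projections of $Q$ to $G$ and $H$. Then $P$ normalizes each term of $\sigma$, and $P\neq\un$ because $Q$ is twisted diagonal. Let $P_i$ be the largest term which does not contain $P$. The $p$-group $PP_i$ properly contains $P_i$, and lies in $P_{i+1}$ if $i<n$. Form a chain $\sigma'$ by removing $PP_i$ from $\sigma$ if it is a term, and by inserting it otherwise. We claim that $(\sigma',Q)\in\calX$ and $A(\sigma',Q)=A(\sigma,Q)$.

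Both chains have $P_i$ as a term, and an element normalizing $P$ and $P_i$ normalizes $PP_i$. Hence $N_G(P)\cap G_\sigma=N_G(P)\cap G_{\sigma'}$. Since $N_{G\times H}(Q)\le N_G(P)\times H$, it follows that
$$N_{G\times H}(Q)\cap(G_\sigma\times H)=N_{G\times H}(Q)\cap(G_{\sigma'}\times H)\,.$$
This group contains $Q$, so $(\sigma',Q)\in\calX$, and it is the group underlying both algebras. Next, $C_{G\times H}(Q)=C_G(P)\times C_H(R)$, so composing the two Brauer maps gives
$$\Br_Q(b_\sigma\otimes c^\circ)=\Br_{PP_n}(b)\otimes\Br_R(c^\circ)\,.$$
The top terms of $\sigma$ and $\sigma'$ are either equal, or are $P_i$ and $PP_i$ in some order. In both cases they have the same product with $P$. So the two idempotents also agree, which proves the claim.

The largest term of $\sigma'$ not containing $P$ is again $P_i$. Therefore $(\sigma,Q)\mapsto(\sigma',Q)$ is an involution on the pairs in $\calX$ with $Q\neq\un$. It commutes with the action of $G\times H$, preserves $A(\sigma,Q)$, and changes the parity of $|\sigma|$. So the terms of (\ref{sum}) with $Q\neq\un$ cancel in pairs, and (\ref{goal}) holds.

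\medskip\noindent
2. This follows from Assertion~1, because $[S_{\un,1,\F}]$ is a basis element of the free abelian group $K_0(\calF)$.
\end{proof}

\begin{corollary}
{\rm (\cite[Corollary~3.6]{BBY})} Every group-block pair $(G,b)$ satisfies
$$\sum_{\sigma\in[G\backslash\calS_p(G)]}(-1)^{|\sigma|}\,\overline{\cl{G_\sigma,b_\sigma}}=0\quad\text{in }K_0(\overline{\calF})\,.$$
\end{corollary}

\begin{proof}
Apply to Assertion~1 of Theorem~\ref{main} the homomorphism $x\mapsto\overline{x}$ of \ref{form}, which kills $[S_{\un,1,\F}]$.
\end{proof}

\begin{remark}
The preprint \cite{OpenAI} announces a proof of the blockwise weight conjecture for all finite groups. Together with Theorem~\ref{main}, that result would establish FAWC. Nothing above depends on it.
\end{remark}

\end{document}
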